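# The Brill–Noether Existence Theorem over Finite Fields

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Let $C$ be a smooth, projective, geometrically connected curve of genus $g\ge2$. Over an algebraically closed field, $C$ carries a linear series $g^r_d$ whenever
$$\rho=g-(r+1)(g-d+r)\ge0,$$
by [Ke], [KL]. In particular it has a map to $\mathbf P^1$ of degree at most $\lfloor (g+3)/2\rfloor$. Far less is known over a finite field $k=\mathbf F_q$. Write $\gamma$ for the gonality of $C$ over $k$. F. K. Schmidt's divisor of degree one gives $\gamma\le g+1$. Faber, Grantham and Howe [FGH] lowered this to $g$ for $g\ge5$, and asked whether the value $g$ occurs for every $g$ and $q$. Khuri-Makdisi [Kh] bounded the number of rational special line bundles from above. The Lang–Weil estimate produces such bundles on a general curve, but only when $q$ is large in terms of $g$.

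In this paper we prove the existence theorem over $k$ for general curves, in every rank, with an asymptotically sharp bound and a condition on $q$ that does not involve the genus. We then treat pencils on arbitrary curves. The letter $A$ denotes an absolute constant, which may increase from line to line, and $p$ is the characteristic.

Call $C$ a *Petri curve* if $H^0(L)\otimes H^0(K-L)\to H^0(K)$ is injective for every line bundle $L$ over $\bar k$. The general curve has this property, [Gi], and a Petri curve has no $g^r_d$ with $\rho<0$. In §2 we count its rational linear series and deduce

**Corollary** 2.4: *A Petri curve over $\mathbf F_q$ has a rational $g^r_d$, $d\le g-1$, whenever*
$$\rho\ \ge\ A\,g\,\frac{\log(r+2)}{\log q}.$$

On other curves the varieties of linear series may be singular and of excess dimension, with components permuted by Frobenius. For pencils we replace them by a fiber product of two Abel–Jacobi maps,
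$$X_d=\{(D,D')\in C_d\times C_{2g-2-d}\mid D+D'\in|K|\},$$
where $C_n$ is the symmetric product. It is always a local complete intersection of dimension $g-1$. If $d<\gamma$ we know $\#X_d(k)$ exactly, and it is slightly smaller than the low degree cohomology predicts. In §4 we show that this is impossible when there is a suitable gap in the weights of the perverse constituents of the constant sheaf.

Let $\bar\gamma$ be the geometric gonality, let $\delta=\lfloor(g+3)/2\rfloor-\bar\gamma$, and let $\tau$ be the largest value of $h^0(L)$ for $L$ of degree $g-1$ over $\bar k$. The first application is

**Theorem** 5.3: *Every curve over $\mathbf F_q$ satisfies*
$$\gamma\le\frac g2+6\delta+4\tau+\frac{Ag}{\log q}+3.$$

A curve with no series of negative $\rho$ has $\delta=0$ and $\tau\le\sqrt g$, so the sharp coefficient $1/2$ holds for it without the Petri condition.

To remove $\delta$ and $\tau$ we must control the weights along singular strata of small codimension. In §6 we do so with the Fourier transform and Deligne's integrality theorem. Together with Castelnuovo's bound this gives

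**Theorem** 7.3: *Put $\varepsilon=Ag/\log q+4$. Every curve over $\mathbf F_q$ satisfies*

(a) *$\gamma\le\frac23g+\tau+\varepsilon$ if $p\ge7$;*

(b) *$\gamma\le\frac56g+\varepsilon$ if $p\ge5$;*

(c) *$\gamma\le\frac67g+\varepsilon$ for all $p$.*

The question of [FGH] therefore has a negative answer once $q$ and $g$ exceed absolute constants. We do not prove that the coefficient $1/2$ holds for all curves, and our bounds say nothing for small $q$.

Playing an exponential bound for Betti numbers against a large fixed $q$ is the method used for theta loci in [ST] and [Sa]. The comparison of fiber products of Abel–Jacobi maps with the bundles they become in large degree is used in [KM] for spaces of holomorphic maps.

## §1. Preliminaries on Perverse Sheaves

Fix $\ell\ne p$, an isomorphism $\Lambda=\overline{\mathbf Q}_\ell\cong\mathbf C$, and an Artin–Schreier sheaf $\mathcal L_\psi$. Cohomology, points and divisors are taken over $\bar k$ unless they are called rational. We use the following facts from [BBD] and [KW].

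- On a local complete intersection of pure dimension $n$, the complex $\Lambda[n]$ is perverse, of weights at most $n$.
- A mixed perverse sheaf has a weight filtration over $k$. Its *constituents*, the composition factors over a large finite extension, are intersection complexes of pure local systems. If the local system has weight $a$ and the support has dimension $s$, the constituent has weight $a+s$.
- Extension by zero along an affine embedding and direct image by a finite map are exact on perverse sheaves.
- The Fourier transform $\mathcal F$ on a vector bundle of rank $n$ is an exact equivalence which raises weights by $n$.

For a complex $P$ on a proper $k$-scheme $Y$ put
$$b(P)=\sum_i\dim H^i(Y,P),\qquad t(P)=\sum_i(-1)^i\operatorname{tr}\bigl(\mathrm{Fr}^{-1}\mid H^i(Y,P)\bigr).$$
By duality and the trace formula, $t(P)$ is the sum over $Y(k)$ of the local traces of the Verdier dual of $P$. Thus, if near each rational point $Y$ is smooth of dimension $n$ and $P=\Lambda$, then
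$$t(P)=q^{-n}\,\#Y(k).\tag{1.1}$$

The next lemma uses a transform of the type studied in [Ka]. Part (b) is a form of the specialization principle of [WZ].

**Lemma** 1.2: *To each perverse sheaf $P$ on $\mathbf P^N$ one can attach integers $c_0(P),\dots,c_N(P)\ge0$, additive in exact sequences, such that*

(a) *$b(P)\le(N+1)\sum_i c_i(P)$;*

(b) *if $\Pi$ is a linear subspace of codimension $e$ and $P|_\Pi[-e]$ is perverse, then $c_i(P|_\Pi[-e])\le c_i(P)$;*

(c) *$c_i(P)\le4\max_j|\chi_j|$, where $\chi_j$ is the Euler characteristic of $P$ on a general $\mathbf P^j$.*

PROOF: Let $B_i$ be the smooth variety of pairs $(\phi,h)$. Here $\phi\colon\mathbf A^i\to\mathbf P^N$ is given by applying an injective $(N+1)\times(i+1)$ matrix to $(1,z)$, and $h$ is an affine function on $\mathbf A^i$. Let $T_i(P)$ be the direct image with compact supports on $B_i$ whose stalks are
$$R\Gamma_c\bigl(\mathbf A^i\times\mathbf G_m,\ \phi^*P\otimes\mathcal L_\psi(\lambda h(z))\bigr)[i+1-N].$$
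It is obtained from $P$ by a smooth pullback, extension by zero along $(z,\lambda)\mapsto(\lambda,\lambda z)$, and a Fourier transform. So $P\mapsto T_i(P)[\dim B_i]$ is an exact functor to perverse sheaves. The general stalk of $T_i(P)$ therefore lies in degree $0$, and we let $c_i(P)$ be its dimension.

The sheaf $\mathcal H^0T_i(P)$ has no sections supported on a proper closed subset. All its stalks thus have dimension at most $c_i(P)$, and this gives (b).

Adding the divisor $\lambda=0$ puts the stalk of $T_i(P)$ in a triangle with shifts and twists of $R\Gamma_c(\{h=0\},\phi^*P)$ and $R\Gamma_c(\mathbf A^i,\phi^*P)$. Taking Euler characteristics gives (c). By induction the last complex has total dimension at most $c_0(P)+\dots+c_i(P)$ for general $\phi$. A general flag paves $\mathbf P^N$ by such affine spaces, and (a) follows. ∎

Call a complex *integral* if the Frobenius eigenvalues on its stalks at closed points are algebraic integers. Deligne's theorem [D, 5.2.2] says that the same then holds for its cohomology with compact supports.

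**Lemma** 1.3: *Let $I$ be a constituent of an integral mixed perverse sheaf $P$. Then the weight of $I$ is at least the dimension $s$ of its support.*

PROOF: Restrict to an affine open set meeting the support and extend by zero, so that $P$ lives on $\mathbf P^N$. At a general closed point of $B_{N-s}$, the stalk of $T_{N-s}(I)$ is a subquotient of that of $T_{N-s}(P)$. Its eigenvalues are therefore algebraic integers. The image of $\phi$ meets the support in a finite nonempty set of general points, and the stalk is the sum of the fibers there of the local system of $I$. A Weil number which is an algebraic integer has weight at least $0$. ∎

## §2. The Case of Petri Curves

Let $J$ be the Jacobian, $\theta$ its theta class, and $\xi$ the class of $C_{n-1}\subset C_n$. We need two formulas from [ACGH, I.5, VII.4–5], which hold in characteristic $p$ because $C$ lifts. For $n\ge2g-1$, the variety $C_n$ is the bundle of lines in a Picard bundle $\mathcal E$ with $c(\mathcal E)=e^{-\theta}$. For all $n$,
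$$c(T_{C_n})=(1+\xi)^{n-g+1}e^{-\theta/(1+\xi)}.\tag{2.1}$$
Also, $\xi^a$ pushes forward to $\theta^{g-n+a}/(g-n+a)!$, read as zero when the exponent is negative.

Consider a fiber product over $J$ of $s$ symmetric products, all but at most one of which are smooth over $J$. On it the integral below is zero or a multinomial coefficient, so
$$0\le\int\xi_1^{a_1}\cdots\xi_s^{a_s}\,\frac{\theta^l}{l!}\le(s+1)^g.\tag{2.2}$$

On a Petri curve the scheme $G^r_d$ of linear series is smooth of dimension $\rho$, [ACGH, IV.4].

**Theorem** 2.3: *Let $d\le g-1$ and $\rho\ge0$, and suppose that $G^r_d$ is smooth of dimension $\rho$. Then*
$$\Bigl|\,\#G^r_d(k)-\#J(k)\,q^{\rho-g}\prod_{i=1}^{r+1}(1-q^{-i})^{-1}\Bigr|\le(r+2)^{Ag}q^{\rho/2}.$$

PROOF: Add a rational effective divisor of degree $3g-d$. This embeds $G^r_d$ in the Grassmann bundle $G=G^r_{3g}$, as the locus where the tautological subbundle of $\mathcal E$ is killed by evaluation on that divisor.

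Lift $C_{\bar k}$ and the divisor to characteristic zero, with the divisor becoming reduced. Since $G^r_d$ is smooth of the expected dimension, it lifts to a smooth proper scheme. The Lefschetz theorem of Fulton and Lazarsfeld, [FL, §§1–2] (see also [De]), says that over $\mathbf C$ one has $H^i(G,G^r_d)=0$ for $i\le\rho$. By smooth and proper base change, $H^i(G)\to H^i(G^r_d)$ is an isomorphism for $i<\rho$ over $\bar k$ as well.

The total Betti number of $G$ is at most $e^{Ag}$. By Poincaré duality, only the Euler characteristic of $G^r_d$ remains to be bounded. Let $\xi_1,\dots,\xi_{r+1}$ be the Chern roots of the dual tautological bundle. The push-forward formula for Grassmann bundles expresses $(r+1)!\,\chi(G^r_d)$ as the integral, over the $(r+1)$-fold fiber power of $C_{3g}$, of
$$\prod_i\xi_i^{3g-d}\ \cdot\ \prod_i(1+\xi_i)^{d-g+1}e^{-\theta/(1+\xi_i)}\prod_{i\ne j}\frac{\xi_i-\xi_j}{1+\xi_i-\xi_j}.$$
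In the factor after the dot only the terms of degree $g-(r+1)(g-d)\le g$ contribute. For $l\le g$, its coefficient of $\theta^l/l!$ is bounded by $(r+2)^{Ag}$ on the polydisc $|\xi_i|\le1/4$, since $(r+1)(g-d)\le g$. Cauchy's estimate and (2.2) now bound the total Betti number of $G^r_d$ by $(r+2)^{Ag}$.

Both varieties are smooth and proper, so $H^i$ is pure of weight $i$. Hence
$$|t(\Lambda_{G^r_d})-t(\Lambda_G)|\le(r+2)^{Ag}q^{-\rho/2}.$$
By (1.1), $t(\Lambda_{G^r_d})=q^{-\rho}\#G^r_d(k)$, while
$$t(\Lambda_G)=q^{-g}\#J(k)\prod_{i=1}^{r+1}\frac{1-q^{-(2g-r+i)}}{1-q^{-i}}.$$
Replacing the numerators by $1$ changes this by at most $e^{Ag}q^{-g}$. ∎

Since $\#J(k)\ge(\sqrt q-1)^{2g}\ge(q/12)^g$, we obtain

**Corollary** 2.4: *A Petri curve over $\mathbf F_q$ has a rational $g^r_d$, $d\le g-1$, whenever $\rho\ge Ag\log(r+2)/\log q$.*

## §3. The Varieties $X_d$

From now on $C$ is arbitrary, $V=H^0(K)$, and $d\le g-1$. For a linear system $\Pi$ of degree $n$ put
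$$X_j(\Pi)=\{(D,D')\in C_j\times C_{n-j}\mid D+D'\in\Pi\}.$$
This scheme is finite and flat over $\Pi$. It is also the zero scheme in $C_j\times\Pi$ of a section of a bundle of rank $j$. So it is a local complete intersection of dimension $\dim\Pi$.

We write $X_j=X_j(|K|)$ and
$$\widehat X_j=\{(D,\omega)\in C_j\times V\mid\ \omega|_D=0\}.$$
For $j\le g-1$ this is a local complete intersection of dimension $g$. Away from $\omega=0$ it is a $\mathbf G_m$-bundle over $X_j$.

**Lemma** 3.1: *Let $(D,D')\in X_d(\Pi)$, let $E=\min(D,D')$, and let $j=\deg E$. This point and $(E,D+D'-E)\in X_j(\Pi)$ have a common étale neighborhood, compatible with the sum and the minimum of the two divisors. In particular $X_d(\Pi)$ is smooth at $(D,D')$ if $E$ imposes independent conditions on $\Pi$.*

PROOF: Write $D=\sum d_xx$ and $D'=\sum d'_xx$. The sum map $\prod_x(C_{d_x}\times C_{d'_x})\to C_d\times C_{n-d}$ is étale where the divisors belonging to different $x$ are disjoint. Interchange the two factors for each $x$ with $d_x>d'_x$. This gives an étale map from the same open set to $C_j\times C_{n-j}$, with the same sum and minimum. Now take inverse images of $\Pi$. Under the last hypothesis, $X_j(\Pi)$ is a projective bundle over a neighborhood of $E$ in $C_j$. ∎

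**Lemma** 3.2: *The restriction $H^i(C_d\times|K|)\to H^i(X_d)$ is an isomorphism for $i\le g-3$.*

PROOF: Let $Q_n$ parametrize a line bundle of degree $n$ with a nonzero pair of sections $(s_1,s_2)$, up to scalar. The locus $s_1=0$ is $C_n$. Its complement is $U_n=\{(D,f)\mid f\in H^0(D)\}$.

Take $n=2g$. Then $Q_n$ is smooth of dimension $2n-g+1$, and $U_n$ is a vector bundle of rank $g+1$ over $C_n$. Embed $Q_d$ in $Q_n$ by adding distinct points $x_1,\dots,x_{n-d}$. The complement is covered by the $2(n-d)$ open sets $s_a(x_l)\ne0$. Each is a vector bundle over $(C-x_l)_n$, hence affine. Artin vanishing, Mayer–Vietoris and duality give
$$H^i(Q_n,Q_d)=0\quad\text{for } i\le2d-g+1.$$
In the same way $H^i(C_n,C_d)=0$ for $i\le d$. Since $H^i(Q_n,C_n)=0$ for $i\le2g$, we get $H^i(Q_n,C_d)=0$ for $i\le d$. Consequently
$$H^i_c(U_d)=H^i(Q_d,C_d)=0\quad\text{for } i\le2d-g.$$

Now $\widehat X_d$ is the kernel of the bundle map $u\colon V\to H^0(K|_D)$ over $C_d$. The kernel of the transpose has fibers $H^0(D)/\bar k$, so $U_d$ is an $\mathbf A^1$-bundle over it. Integrate $\mathcal L_\psi(\langle u\omega,\pi\rangle)$ first over $\omega$, or first over $\pi$. Comparing the results gives, up to a twist,
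$$R\Gamma_c(\widehat X_d)\cong R\Gamma_c(U_d)[-2(g-1-d)].$$
So $H^i_c(\widehat X_d)=0$ for $i\le g-2$, and the complement of $\widehat X_d$ in $C_d\times V$ has $H^i_c=0$ for $i\le g-1$. That complement is a $\mathbf G_m$-bundle over $(C_d\times|K|)-X_d$. The latter therefore has $H^i_c=0$ for $i\le g-2$. ∎

**Lemma** 3.3: *Every perverse subquotient $P$ of $\Lambda_{X_d}[g-1]$ satisfies $b(P)\le e^{Ag}$.*

PROOF: Choose $B$ effective of degree $2g+2$ and put $N=K+B$. Then $|K|+B$ is a linear subspace of $|N|=\mathbf P^{3g}$. Let $\widetilde P$ be the direct image on $|N|$ of $\Lambda_{X_d(|N|)}[3g]$. Its shifted restriction to $|K|+B$ is perverse. It surjects onto the direct image of $\Lambda_{X_d}[g-1]$, because $X_d$ is a closed subscheme of $X_d(|K|+B)$ of the same dimension. By Lemma 1.2 it suffices to show that $|\chi(X_d(\Pi))|\le e^{Ag}$ for a general $\Pi\cong\mathbf P^i$ in $|N|$.

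This variety is smooth. Indeed, by Lemma 3.1 a singular point would give a divisor $E$ of degree $1\le j\le d$, a nonzero functional $\pi$ on $H^0(N|_E)$ which kills $\Pi$, and a member of $\Pi$ containing $2E$. Since $N-2E$ is nonspecial, the triples of this kind in $|N|$ depend on
$$j+(j-1)+(3g-2j)=3g-1$$
parameters. Each asks $\Pi$ to contain a point and to lie in a hyperplane through that point. This is $3g$ conditions.

The variety $X_d(|N|)$ is a fiber of the smooth map $C_d\times C_{4g-d}\to\operatorname{Pic}^{4g}$, and its hyperplane class is $\xi_1+\xi_2$. By (2.1), $\chi(X_d(\Pi))$ is the integral over it of
$$(1+\xi_1)^{d-g+1}(1+\xi_2)^{3g-d+1}\,e^{-\theta/(1+\xi_1)-\theta/(1+\xi_2)}\Bigl(\frac{\xi_1+\xi_2}{1+\xi_1+\xi_2}\Bigr)^{3g-i}.$$
Cauchy's estimate on $|\xi_1|,|\xi_2|\le1/4$ and (2.2) bound this by $e^{Ag}$. ∎

## §4. A Criterion for Rational Pencils

**Definition** 4.1: A constituent of $\Lambda_{X_d}[g-1]$ has *type* $(m,a)$ if its support has codimension $m$ and its local system has weight $a$. Its *defect* is $\Delta=m-a$.

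The constituent has weight $g-1-\Delta$. Hence $\Delta\ge0$, and the constituents with $\Delta>0$ are supported in the singular locus.

**Proposition** 4.2: *Suppose that $g/2\le d\le g-1$ and $d<\gamma$. Let $w,\Delta_0\ge0$ be integers with $w+\Delta_0\le g-2$. Assume that every constituent with $a<w$ has either $\Delta\le\Delta_0$ or $m>w+\Delta_0$. Then*
$$d\le g-\frac w2+\frac{Ag}{\log q}.$$

PROOF: By enlarging $A$ we may assume $q\ge2^{12}$. Put $Y=C_d\times|K|$. The weight filtration gives a triangle over $k$,
$$P''\to\Lambda_{X_d}\to P',$$
where $P''[g-1]$ contains the constituents with $\Delta>\Delta_0$ and $P'[g-1]$ contains the others.

For a constituent $I$, the group $H^i(X_d,I[1-g])$ is pure of weight $i-\Delta$, and it vanishes for $i<m$. So weights below $w$ occur in $H^i(P')$ only for $i<w+\Delta_0$. If $I$ contributes a weight below $w$, then $a<w$. By hypothesis, such weights therefore occur in $H^i(P'')$ only for $i>w+\Delta_0$.

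It follows from this and Lemma 3.2 that $H^i(P')$ and $H^i(Y)$ have the same part of weight below $w$ when $i<w+\Delta_0$. For larger $i$ both parts are zero. Lemma 3.3 and the bound $b(\Lambda_Y)\le e^{Ag}$ now give
$$|t(\Lambda_Y)-t(P')|\le e^{Ag}q^{-w/2}.$$

Since $d<\gamma$, every rational $D\in C_d$ has $h^0(D)=1$. So $X_d$ is a $\mathbf P^{g-1-d}$-bundle near each such $D$, and $P'=\Lambda$ there. By (1.1),
$$t(\Lambda_Y)-t(P')=\#C_d(k)\Bigl(q^{1-g-d}\,\frac{q^g-1}{q-1}-q^{1-g}\,\frac{q^{g-d}-1}{q-1}\Bigr)\ge q^{-g}\,\#C_d(k).$$
Finally $\#C_d(k)\ge\#C(\mathbf F_{q^d})/d\ge q^d/2d$, by Weil's bound. Thus $q^{d-g}\le e^{Ag}q^{-w/2}$. ∎

In the applications we always take
$$d=\min(\gamma,g)-1.$$
Then $d<\gamma\le d+2$, by Schmidt's bound. We may assume $d\ge g/2+1$, since otherwise Theorems 5.3 and 7.3 already hold. When the value chosen for $w$ is negative, the conclusion of Proposition 4.2 is trivially true.

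## §5. Curves of Nearly Maximal Geometric Gonality

Here it is enough to bound the singular locus of $X_d$. We need two lemmas. The second is essentially the theorem of [FHL].

**Lemma** 5.1: *Let $M$ be a line bundle and $\Sigma\subset C_j$ a closed subvariety of dimension $c$. If $h^0(M-2E)\ge h\ge1$ for all $E\in\Sigma$, then $h^0(M)\ge2c+h$.*

PROOF: The divisors $\{E\ni x\}$ are ample on $C_j$. So some $E\in\Sigma$ contains $c$ given general points. It remains to see that a general double point imposes two conditions on any complete system with $h^0\ge2$.

Take a nonconstant ratio $f=s/s'$ of sections, of least degree. If $f=f_1^p$, then $f_1s'$ is also a section, which contradicts minimality. So $df\ne0$, as required. ∎

**Lemma** 5.2: *Let $Z\subset W^1_e$ be closed of dimension $s\ge2$, and let $x\in C$. Then $\{L\in Z\mid h^0(L-x)\ge2\}$ has dimension at least $s-2$. Consequently $\dim W^1_e\le2(e-\bar\gamma)+1$ for $e\ge\bar\gamma$.*

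PROOF: If not, a general linear section of $Z$ contains a projective surface $S$ on which $h^0(L)=2$ and $h^0(L-x)=1$. The inverse image of $S$ in $(C-x)_e$ is then an affine threefold, and also an $\mathbf A^1$-bundle over $S$. It has $H^4\ne0$, contrary to Artin vanishing. The last statement follows by iteration. ∎

**Theorem** 5.3: *Every curve over $\mathbf F_q$ satisfies $\gamma\le g/2+6\delta+4\tau+Ag/\log q+3$.*

PROOF: Put $\rho=2d-g-2\ge0$. A line bundle $L$ with $h^0(L)\ge2$ has degree at least $\bar\gamma\ge g/2+1-\delta$. Hence
$$h^0(K-2L)\le\tau+2\delta.\tag{5.4}$$

For $e\le d$ let $Z_e=\{L\in W^1_e\mid h^0(K-2L)\ge1\}$. Suppose that it is nonempty, of dimension $s$, and put $l=\lfloor s/2\rfloor$. By Lemma 5.2, for each $E\in C_l$ there is an $L'\in W^1_{e-l}$ with $L'+E\in Z_e$. So for some fixed $L'$ these $E$ form a closed set of dimension
$$c\ge l-2(e-l-\bar\gamma)-1\ge3l-\rho-2\delta-1.$$
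Lemma 5.1 for $M=K-2L'$, together with (5.4), gives $2c+1\le\tau+2\delta$. Therefore
$$s\le2l+1\le\tfrac23\rho+2\delta+\tfrac13\tau+\tfrac43.$$

By Lemma 3.1, a singular point of $X_d$ lies over a canonical divisor $2E+E'$ with $\mathcal O(E)$ in some $Z_e$. So the singular locus has dimension at most the largest value of $s+(\tau-1)+(\tau+2\delta-1)$. This is at most
$$\sigma=\bigl\lfloor\tfrac23\rho+4\delta+\tfrac73\tau\bigr\rfloor.$$
Proposition 4.2 applies with $\Delta_0=0$ and $w=g-2-\sigma$. It gives $\rho\le\sigma+Ag/\log q$. Hence $\rho\le12\delta+7\tau+Ag/\log q$, and the theorem follows from $\gamma\le d+2$. ∎

## §6. The Weights of the Constituents

A geometric pencil of small degree makes $X_d$ singular in small codimension, so the argument of §5 breaks down. We show that the constituents it produces have small defect.

**Lemma** 6.1: *A nonzero complex $P$ on $V$ satisfies $\dim\operatorname{supp}P+\dim\operatorname{supp}\mathcal FP\ge g$.*

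PROOF: Let $h=\dim\operatorname{supp}P$, and choose a linear surjection $\pi\colon V\to\mathbf A^h$ which is finite on the support. For every $y\in V^*$ the complex $\pi_!(P\otimes\mathcal L_\psi(y))$ is nonzero. Its Fourier transform is a shift of the restriction of $\mathcal FP$ to $y+\operatorname{im}\pi^*$. So the support of $\mathcal FP$ maps onto $V^*/\operatorname{im}\pi^*$. ∎

Write $\operatorname{Cliff}(F)=\deg F-2\dim|F|$ for an effective divisor $F$.

**Proposition** 6.2: *Take a constituent of type $(m,a)$ and defect $\Delta$, and a general point $(D,D')$ of its support. Put $E=\min(D,D')$, $j=\deg E$ and $h=h^0(K-2E)\ge1$. Then*
$$a\ge\operatorname{Cliff}(2E)=2(g-j-h),\qquad\Delta\le\dim|2E|,\qquad m\ge\frac{g-h}2.$$

PROOF: Under étale pullback a simple perverse sheaf becomes a sum of simple ones of the same type. By Lemma 3.1 there is thus a constituent of type $(m,a)$ on $X_j$ whose support has general point of the form $(E,[\omega])$, with $2E\le\operatorname{div}\omega$. Pull it back to the $\mathbf G_m$-bundle and take the intermediate extension. We obtain a constituent $I$ of $\Lambda_{\widehat X_j}[g]$, of weight $a+g-m$.

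Let $\Sigma\subset C_j$ be the closure of the image of its support, and put $c=\dim\Sigma$. Let $h'$ be the dimension of the general fiber of the support over $\Sigma$. That fiber lies in $H^0(K-2E)$. Hence
$$h'\le h,\qquad c+h'=g-m.$$

Apply the Fourier transform of the bundle $C_j\times V\to C_j$. The fibers of $\widehat X_j$ are linear spaces of dimension $e\ge g-j$. So each stalk of $\mathcal F\Lambda_{\widehat X_j}$ is zero or a shift of some $\Lambda(-e)$, and
$$\mathcal F(\Lambda_{\widehat X_j}[g])(g-j)$$
is integral. Its constituent $(\mathcal FI)(g-j)$ has weight $a+c+h'+g-2(g-j)$. By Lemma 6.1, applied over the general points of $\Sigma$, its support has dimension at least $c+g-h'$. Lemma 1.3 therefore gives
$$a\ge2(g-j-h').$$
The first assertion follows, the equality in it being Riemann–Roch. Next,
$$\Delta=g-c-h'-a\le2j-g+h=\dim|2E|.$$
Lemma 5.1 gives $2c+h\le g$, and so $m\ge g-c-h\ge(g-h)/2$. ∎

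The bound on $m$ can be improved when $p\ge5$.

**Lemma** 6.3: *In the situation of Proposition 6.2, suppose $p\ge5$. There are an effective divisor $F\le D+D'$, of degree $u$, and an integer $0\le\nu\le2g/p$, such that*
$$u\ge j+3\nu,\qquad m\ge g-h^0(K-F)-\nu=\tfrac12\bigl(u+\operatorname{Cliff}(F)\bigr)-\nu.$$

PROOF: Write $D+D'=\sum_1^n m_ix_i$ with the $x_i$ distinct. Let $\nu$ be the number of the $m_i$ divisible by $p$. Let $R$ be the sum of the remaining $x_i$, and put $F=D+D'-R$. We have $j\le\sum\lfloor m_i/2\rfloor$. Also $m_i-1\ge\lfloor m_i/2\rfloor$ always, and $m_i\ge\lfloor m_i/2\rfloor+3$ when $m_i\ge5$. Hence $u\ge j+3\nu$.

The map $C^n\to\operatorname{Pic}^{2g-2}$ given by $(y_i)\mapsto\sum m_iy_i$ has differential of rank $\deg R-\dim|R|$ at $(x_i)$. Its fiber there has dimension at most $\nu+\dim|R|$. On the other hand, $X_d\to|K|$ is finite and our point is general in the support. So the fiber has dimension at least $g-1-m$ there. Since $R\sim K-F$, the lemma follows. ∎

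## §7. The Gonality of an Arbitrary Curve

Call $C$ *exceptional* if over $\bar k$ it has a map of degree $n\in\{2,3\}$ to a curve of genus $g'$ with $2ng'+(n-1)^2<g$.

**Lemma** 7.1: *An exceptional curve has $\gamma\le g/2+3$.*

PROOF: Two distinct subfields of $\bar k(C)$ of prime index $n$ generate it. If both have genus $g'$, the Castelnuovo–Severi inequality [St, 3.11.3] gives $g\le2ng'+(n-1)^2$. So the subfield is unique and descends to $k$. Schmidt's bound for it gives $\gamma\le n(g'+1)$. ∎

**Lemma** 7.2: *If $C$ is not exceptional, every special effective divisor $F$ of degree $u$ satisfies*
$$\operatorname{Cliff}(F)\ge\min\Bigl(\frac u2,\ \frac g3,\ g-1-\frac u2\Bigr)-1.$$

PROOF: By Serre duality we may assume $u\le g-1$. Put $r=\dim|F|$. It suffices to show that $u\ge4r-2$ or $u-2r\ge g/3-1$. For this we may remove base points and assume $r\ge2$. Let $n$ be the degree of the map from $C$ onto its image in $\mathbf P^r$, and $g'$ the geometric genus of the image.

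If $n\ge4$, then $u\ge4r$. Suppose that $n$ is $2$ or $3$. If the series on the normalized image is special, Clifford's theorem gives $u\ge4r$. If not, then $r\le u/n-g'$ and $2ng'\ge u+1-(n-1)^2$. These give $u\ge4r$ for $n=2$, and $u\ge6r-3$ for $n=3$.

For $n=1$ we use Castelnuovo's bound
$$g\le\sum_{i\ge1}\max(0,\,x-iy),\qquad x=u-1,\quad y=r-1.$$
We recall why it holds in characteristic $p$. The generic hyperplane section is the spectrum of a separable field extension of degree $u$. The Galois group is doubly transitive, so there are no intermediate fields. By the linear Kneser theorem [HLX], nonzero subspaces of this extension satisfy
$$\dim UU'\ge\min(u,\ \dim U+\dim U'-1).$$
Hence $h^0(iF)-h^0((i-1)F)\ge\min(u,iy+1)$. Summing over $i$ gives the bound.

Suppose $u<4r-2$. Then $x\le4y$, and $x>2y$ by Clifford's theorem. If $x\le3y$, the bound reads $g\le2x-3y\le x$, which is false. So it reads $g\le3(x-2y)=3(u-2r+1)$. ∎

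**Theorem** 7.3: *Put $\varepsilon=Ag/\log q+4$. Every curve over $\mathbf F_q$ satisfies*

(a) *$\gamma\le\frac23g+\tau+\varepsilon$ if $p\ge7$;*

(b) *$\gamma\le\frac56g+\varepsilon$ if $p\ge5$;*

(c) *$\gamma\le\frac67g+\varepsilon$ for all $p$.*

PROOF: In each case we verify the hypothesis of Proposition 4.2 with $w=2b$, for an integer $b$ which we may assume positive. The conclusion is then
$$\gamma\le g-b+2+Ag/\log q.$$
Take a constituent with $a<2b$, and keep the notation of §6.

(a) Put $b=\lfloor g/3\rfloor-\tau$ and $\Delta_0=\tau-1$. If $2j\le g-1$, then $\Delta\le\dim|2E|\le\Delta_0$.

Otherwise $h\le\tau$, and Proposition 6.2 gives $j\ge g-b-\tau+1$. Apply Lemma 6.3. If $u\le g-1$, then $\dim|F|\le\tau-1$, so
$$m\ge u-\tau+1-\nu\ge g-b-2\tau+2.$$
If $u\ge g$, then $h^0(K-F)\le\tau$, so $m\ge5g/7-\tau$. In both cases $m>2b+\Delta_0$.

(b), (c) By Lemma 7.1 we may assume that $C$ is not exceptional. Put $b=\lfloor(g-4)/6\rfloor$ in case (b), and $b=\lfloor(g-2)/7\rfloor$ in case (c). In both cases put $\Delta_0=b$.

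The number $\kappa=\operatorname{Cliff}(2E)$ is even and at most $a$. So $\kappa\le2b-2<g/3-1$, and Lemma 7.2 leaves two possibilities. If $j\le\kappa+1$, then
$$\Delta\le\dim|2E|=j-\kappa/2\le\kappa/2+1\le\Delta_0.$$
Otherwise $j\ge g-2-\kappa$, and we must show that $m>3b$.

In case (c) we have $h=g-j-\kappa/2\le b+1$. Proposition 6.2 gives $m\ge(g-b-1)/2>3b$.

In case (b) we have $u\ge j\ge g-2b\ge2g/3$, and Lemma 6.3 gives
$$m\ge\frac u6+\frac j3+\frac12\operatorname{Cliff}(F).$$
By Lemma 7.2 the right side is at least
$$\min\Bigl(\frac j2+\frac g6-\frac12,\ \ \frac g2-1+\frac j3-\frac u{12}\Bigr)\ge\frac g2-1>3b.$$
This completes the proof. ∎
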